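# The capacity of non-adaptive relaying and of multicast for streaming over burst erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in closed form, for all burst lengths and delays, the streaming capacity of the three-node relay network with burst erasures and a non-adaptive relay. The known upper bound is not always the capacity, and we say exactly when it is. The proof extends the offset-averaged genie bound and the multiplexed codes of Fong, Khisti, Li, Tan, Zhu and Apostolopoulos. The same tools give the multiplexing capacity region for any number of deadlines and the multicast streaming capacity for any number of receivers. This includes the two-receiver region left open by Badr, Lui and Khisti.

## 1. Problems and results

### 1.1 Model

Time is $t=0,1,\dots$. We write $x_{[a,b]}=(x_a,\dots,x_b)$, $x_{<a}=x_{[0,a-1]}$ and $y^+=\max(y,0)$.

The source packets $s_t$ are i.i.d. on a finite alphabet, with entropy $k>0$. The channel packet $x_t$ is a deterministic function of $s_{\le t}$, with values in an alphabet of size at most $2^n$. The *rate* is $k/n$ and the *redundancy* is $\theta=n/k-1$. Encoders may be nonlinear, non-systematic and time-varying.

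*Delay $T$* means that $s_t$ is recovered without error by time $t+T$. A link with *burst length* $B\ge1$ may erase up to $B$ consecutive packets. A single link has capacity $T/(T+B)$ when $T\ge B$ [2].

Our converses use only one burst per link. Our codes correct any number of bursts separated by at least $T$ received packets, where $T$ is the largest delay in the problem. The results therefore hold in both the single-burst and the sliding-window model. All our codes are linear and time-invariant, and they exist over every finite field.

### 1.2 The relay problem

A source sends $x_t$ to a relay over a link with burst length $b_1$. The relay sends $z_t$, a function of what it has received through time $t$, over a link with burst length $b_2$. Both alphabets have size at most $2^n$. The destination must decode with delay $T$.

The relay is *non-adaptive* if, for every source sequence, $z_t$ is the same under all admissible erasure patterns of the first link [6]. The capacity is zero if $T<b_1+b_2$, so assume $T\ge b_1+b_2$. Put
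$$u=\max(b_1,b_2),\qquad v=\min(b_1,b_2),\qquad T-v=pu+q\quad(0\le q<u).$$

**Previous results.** Singhvi et al. [4] proved the upper bound
$$R^\star=\min\Big\{\frac{T-b_1}{T-b_1+b_2},\ \frac{T-b_2}{T-b_2+b_1}\Big\}\tag{1}$$
and attained it when $q=0$. Li et al. [5] attained it when $u>v$ and $T\ge u+v+uv/(u-v)$. The strongest result we know is by Wang, Ma, Li and Zhang [6] (November 2026). They attain $R^\star$ when $u>v$, $p\ge2$ and
$$q(v-q)\le(p-1)(u-v)u.\tag{2}$$

They also prove two converses for a restricted class of codes, systematic coordinate forwarding. That class cannot attain $R^\star$ if $0<T-u-v<v$. For $u=v=b$, its rate is at most $bp(p+1)/(b(p+1)^2-q)$.

**Theorem 1.** Let $\beta=b_1+b_2\le T$ and $N=\lfloor 2T/\beta\rfloor$. The non-adaptive capacity is
$$\boxed{\,C=\min\Big\{R^\star,\ \frac{N(N-1)\beta}{N(N+1)\beta-2T}\Big\}\,}\tag{3}$$
and it is attained exactly. In particular, $C=R^\star$ if and only if
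$$2q(v-q)\le(p-1)(u-v)(pu+2q).\tag{4}$$

Both directions go beyond earlier work.

- For $(b_1,b_2,T)=(6,7,23)$, condition (2) fails, but $C=R^\star=17/24$.
- For $(2,2,5)$, we get $C=4/7<3/5=R^\star$.
- For equal bursts $b$, the capacity over all non-adaptive codes is $bp(p+1)/(b(p+1)^2-q)$. Adaptive relays approach $R^\star$ for equal bursts [7], so adaptation strictly helps whenever $b\nmid T$.

### 1.3 Many deadlines on one link

The codes for Theorem 1 come from the following result. Its two-stream case is due to Badr et al. [8] and Fong et al. [1].

**Theorem 2.** Let finitely many independent streams, with delays $T_i\ge B$, share a link with burst length $B$. The capacity region consists of the nonnegative rate vectors satisfying
$$\sum_i R_i\min\{B,(L+B-T_i)^+\}\le\Big(1-\sum_iR_i\Big)L\qquad(L=0,1,2,\dots).\tag{5}$$
Every rational point of the region is attained exactly.

### 1.4 The multicast problem

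One stream is broadcast to $K$ receivers, and receiver $i$ has burst length $B_i$ and delay $T_i\ge B_i$. After deleting redundant receivers, we may assume $B_1<\dots<B_K$ and $T_1<\dots<T_K$. Put $B_0=T_0=0$.

**Previous results.** The case $K=2$ was studied in [9, 10]. Badr, Lui and Khisti [11] solved it except in the interior of their "region (f)",
$$B_1<T_1<B_2<T_2<T_1+B_1.$$
There they proved $1/C\ge2+(B_2-T_1)/(T_2-B_1)$ and left its tightness open. We know of no general solution for $K\ge3$.

**Theorem 3.**

**(a)** The multicast capacity is $C=1/(1+\theta)$, where $\theta$ is the minimum of the following linear program, and it is attained exactly. The variables are $\theta$ and $h_t(b),c_t(b)\ge0$ for $0\le b\le t\le T_K$. For other $b$, we set $h_t(b)=c_t(b)=0$. The constraints are:

- (M1) $\sum_bh_t(b)=1$ for all $t$, and $c_0(0)=\theta$.
- (M2) $h_t(b)+c_t(b)=h_{t-1}(b)+c_{t-1}(b-1)$ for $t\ge1$ and all $b$.
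- (M3) $\sum_{b\ge y}h_t(b)\ge\sum_{b\ge y}h_{t-1}(b)$ for $t\ge1$ and all $y$.
- (M4) $h_{T_i}(b)=0$ for all $i$ and all $b<B_i$.

**(b)** If $K=2$ and $B_1\le T_1<B_2\le T_2\le T_1+B_1$, then
$$\frac1C=2+\frac{B_1}{T_1}\cdot\frac{B_2-T_1}{T_2-T_1}.$$

**(c)** For any $K$, let $M_i=\max_{1\le j\le i}(T_j-B_{j-1})$. Then $C\le\min_i M_i/(M_i+B_i)$, with equality whenever this minimum is at least $1/2$.

By (b), the bound of [11] is tight nowhere in the open region, because
$$B_1(T_2-B_1)-T_1(T_2-T_1)=(T_1-B_1)(T_1+B_1-T_2)>0.$$
The formula in (b) interpolates the known boundary values. We recall, but could not confirm, that authors of [11] once suggested it as a conjecture. We know of no earlier proof.

### 1.5 Origin of the ideas

The key idea comes from [1]. A genie supplies the conditional innovation of each erased *channel* packet, and its cost is averaged over all offsets of the erasure pattern. In [1], the innovation is conditioned on the urgent stream. We condition on the other link of the relay network, or on a window of later packets.

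Our codes generalize the superposition of staggered single-stream codes in [1, 10]. Giving each symbol complementary delays on the two links comes from [3]. Lemma 5 adapts the order-basis recursion of Padé approximation [12]. The precoding in Lemma 6(b) is related to the extended delay profiles and the received-or-erased argument of [6]. The flow argument in Lemma 7 is standard in scheduling [13].

## 2. The averaged genie bound

For a bounded sequence $a_\tau$, write
$$\langle a_\tau\rangle=\lim_M\frac1M\sum_{\tau<M}a_\tau .$$
For a given code we use only countably many such averages. We take all limits along one subsequence on which they all converge. The operation $\langle\cdot\rangle$ is linear, monotone and invariant under shifts of $\tau$.

Suppose $(x_t)$ is a causal function of the source and determines the source with delay $T$. Then $(M-T)k\le H(x_{<M})\le Mk$, so
$$\langle H(x_\tau\mid x_{<\tau})\rangle=k.\tag{6}$$

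**Lemma 4.** Suppose $H(x_t)\le n$ and (6) holds. Let $Y_t$ be random variables such that $Y_t$ is a function of $(x_{<\tau},x_{[\tau+B,t]})$ whenever $0\le\tau\le t-B+1$. Then, for every integer $L\ge0$,
$$\sum_{d=L}^{L+B-1}\langle I(x_\tau;Y_{\tau+d}\mid x_{<\tau})\rangle\le(n-k)L .$$

*Proof.* Let $t=\tau+B+L-1$ and $W=x_{[\tau+B,t]}$. By the chain rule and the hypothesis,
$$\begin{aligned}H(x_{[\tau,t]}\mid x_{<\tau})&=H(W\mid x_{<\tau})+\sum_{j=0}^{B-1}H(x_{\tau+j}\mid x_{<\tau+j},W)\\&\le nL+\sum_{j=0}^{B-1}H(x_{\tau+j}\mid x_{<\tau+j},Y_t).\end{aligned}$$
Average over $\tau$. The left side becomes $(L+B)k$. The $j$th term of the last sum becomes $k-\langle I(x_\tau;Y_{\tau+d}\mid x_{<\tau})\rangle$, where $d=L+B-1-j$. ∎

## 3. Codes from an exchange game

In the constructions, $k$ and $r$ count field symbols.

The game has $k$ *holders* and $r$ *chargers*. Each carries a nonnegative integer *level*, initially $0$. Each round $t=1,\dots,T$ has three steps.

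1. The level of every charger increases by one.
2. We choose disjoint holder–charger pairs in which the charger's level is at least the holder's. Each pair swaps levels.
3. We may lower the level of any charger.

The level of a holder never decreases.

**Lemma 5.** Every play of the game yields a code
$$x_t=(s_t,w_t)\in\mathbb F^{k}\times\mathbb F^r,\qquad w_t=\sum_{i=1}^TG_is_{t-i}\qquad(s_t=0\text{ for }t<0)$$
with the following property. If holder $j$ has level at least $b$ after round $t$, then there is a linear form $\alpha$ such that, for all $\tau\ge0$,
$$\alpha(x_{[\tau+b,\tau+t]})=s_\tau[j]+(\text{a linear function of }s_{<\tau}).\tag{7}$$

*Proof.* We choose $G_t$ in round $t$. Later choices do not affect $x_0,\dots,x_t$. After round $t$ we maintain two invariants.

- Holder $j$, at level $b$, has a linear form $\alpha_j$ in $x_{[b,t]}$ that equals $s_0[j]$ for every input.
- Charger $i$, at level $b$, has a linear form $\pi_i$ in $x_{[b,t]}$ that vanishes for every input. Its only term from the packet $x_t$ is $w_t[i]$, with coefficient $1$.

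At $t=0$, take $\alpha_j=s_0[j]$ and $\pi_i=w_0[i]$.

In round $t$, let $\pi_i^+$ be $\pi_i$ with every time index increased by one. If charger $i$ had level $b$, then $\pi_i^+$ is a form in $x_{[b+1,t]}$. By time invariance it vanishes whenever $s_0=0$. It therefore equals $\lambda_is_0$ for some row vector $\lambda_i$.

This vector is row $i$ of $G_t$ plus a vector determined by the earlier choices. So we can prescribe all the $\lambda_i$ freely by choosing $G_t$.

If charger $i$ is unpaired, prescribe $\lambda_i=0$ and replace $\pi_i$ by $\pi_i^+$. If it is paired with holder $j$, prescribe $\lambda_is_0=s_0[j]$ and make the replacement
$$(\alpha_j,\pi_i)\ \longleftarrow\ (\pi_i^+,\ \pi_i^+-\alpha_j).$$
The old $\alpha_j$ is a form in $x_{[b',t-1]}$, where $b'\le b+1$ is the holder's old level. Hence the new $\pi_i$ is a form in $x_{[b',t]}$ with the required last term. Both invariants hold with the levels swapped. Lowering a level only weakens the invariants.

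This proves (7) for $\tau=0$. Linearity and time invariance give it for every $\tau$. ∎

**Lemma 6.**

**(a)** If all holders have level at least $B$ after round $D$, the code of Lemma 5 corrects bursts of length at most $B$ with delay $D$.

**(b)** If holder $j$ has level at least $B$ after round $D_j$, for each $j$, there is a code with $k$ message symbols and $k+r$ channel symbols per slot that delivers symbol $j$ with delay $D_j$ under such bursts.

*Proof.* (a) If $x_\tau$ is received, it contains $s_\tau$. If it is erased, then $x_{[\tau+B,\tau+D]}$ is received. By induction $s_{<\tau}$ is known by time $\tau+D$, so (7) gives $s_\tau$.

(b) Let $\alpha_j$ be the form in (7) for $b=B$ and $t=D_j$. Define
$$\tilde s_\tau[j]=\alpha_j(x_{[\tau+B,\tau+D_j]}).$$
By (7), $\tilde s_\tau-s_\tau$ is a linear function of $s_{<\tau}$. The encoder treats $\tilde s_\tau$ as the message, solves causally for $s_\tau$, and sends $x_\tau$.

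If $x_{[\tau+B,\tau+D_j]}$ is received, the decoder evaluates $\alpha_j$. Otherwise this window meets a burst, which must start at a time $t$ with $\tau<t\le\tau+D_j$. By (a) with $D=\max_jD_j$, all earlier bursts have been corrected by time $t-1$. The decoder then knows $s_{\le\tau}$, and hence $\tilde s_\tau$. ∎

## 4. Proof of Theorem 2

### 4.1 Converse

Let $k_i=nR_i$ and $k=\sum_ik_i$. Apply Lemma 4 with $Y_t$ equal to all source packets due by time $t$.

Fix $d$, and let $S$ consist of the streams with $T_i\le d$. Then $Y_{\tau+d}$ contains $S_{\le\tau}$, and later packets of $S$ are independent of $(x_{\le\tau},S_{\le\tau})$. As in [1],
$$\sum_{\tau<M}H(x_\tau\mid x_{<\tau},Y_{\tau+d})\le\sum_{\tau<M}H(x_\tau\mid x_{<\tau},S_{\le\tau})=H(x_{<M}\mid S_{<M})\le M\sum_{T_i>d}k_i .$$
Therefore $\langle I(x_\tau;Y_{\tau+d}\mid x_{<\tau})\rangle\ge\sum_{T_i\le d}k_i$. Exactly $\min\{B,(L+B-T_i)^+\}$ values of $d\in[L,L+B-1]$ satisfy $d\ge T_i$. Lemma 4 now gives (5).

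### 4.2 Achievability

Only $L\le\max_iT_i$ matters in (5), so the region is a rational polytope and it suffices to attain its rational points. Clear denominators, and give each message symbol the delay of its stream. By Lemma 6(b), the next lemma completes the proof.

**Lemma 7.** Suppose the integers $D_1,\dots,D_k\ge B$ satisfy
$$\sum_{j=1}^k\min\{B,(L+B-D_j)^+\}\le rL\qquad(L=0,1,\dots).\tag{8}$$
Then there is a play in which each holder $j$ has level at least $B$ after round $D_j$.

*Proof.* **A schedule exists.** We schedule $k$ jobs. Job $j$ must run in exactly $B$ of the rounds $1,\dots,D_j$, and at most $r$ jobs may run in any round.

Form a flow network with capacity $B$ from the source to each job, capacity $1$ from each job to each of its allowed rounds, and capacity $r$ from each round to the sink. A cut containing the sink edges of exactly $L$ rounds has capacity at least
$$rL+\sum_j\min\{B,(D_j-L)^+\}=rL+kB-\sum_j\min\{B,(L+B-D_j)^+\}\ge kB.$$
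An integral maximum flow therefore gives a schedule.

**Choosing a good schedule.** Let $g_j(t)$ be the *progress* of job $j$, the number of rounds up to $t$ in which it runs. Choose a schedule maximizing $\sum_j\sum_{t\le\max_i D_i}g_j(t)^2$.

For $t\ge1$, say that a job *stops at $t$* if it runs in round $t$ but not in round $t+1$. Say that it *starts at $t$* if it runs in round $t+1$ but not in round $t$.

If some job starts at $t$, then round $t$ is full. Otherwise we could move that job from round $t+1$ to round $t$ and increase the sum. So at least as many jobs stop at $t$ as start at $t$.

If $i$ stops and $j$ starts at $t$, then $g_i(t)\ge g_j(t)$. Otherwise $g_i(t)<g_j(t)\le B$, so job $i$ is unfinished and $D_i\ge t+1$. Interchanging the two jobs in rounds $t$ and $t+1$ would then increase the sum by $2(g_j(t)-g_i(t))+2$.

**Turning the schedule into a play.** After round $t$ we keep the following arrangement. The jobs that run in round $t+1$ occupy distinct chargers, and the other jobs occupy distinct holders. An occupied position has level equal to its job's progress. An unoccupied position has level $0$. Such an arrangement exists at $t=0$.

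In step 2 of round $t$, swap each starting job with a different stopping job. These swaps are legal by the two properties just proved. Swap each remaining stopping job onto an unoccupied holder. There are enough of these, since their number equals the number of jobs running in round $t$. In step 3, lower all unoccupied chargers to $0$.

Job $j$ finishes by round $D_j$ and then stays on one holder, at level $B$. Label that holder $j$. ∎

## 5. Proof of Theorem 1

Put $\Gamma(\theta)=\sum_{j\ge0}(1-j\theta)^+$. We show that the optimal redundancy is the least $\theta$ satisfying
$$\theta(T-b_1)\ge b_2,\qquad\theta(T-b_2)\ge b_1,\qquad\beta\,\Gamma(\theta)\le T.\tag{9}$$

First we check that this implies the theorem. The first two conditions say that the rate is at most $R^\star$. The function $\Gamma$ is nonincreasing. On $[1/N,1/(N-1)]$ it equals $N-N(N-1)\theta/2$, and it falls from $(N+1)/2$ to $N/2$. Since $N/2\le T/\beta<(N+1)/2$, the third condition says
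$$\theta\ge\frac{2(N\beta-T)}{N(N-1)\beta}.$$
This gives (3).

The rate $R^\star$ has redundancy $\theta=u/(pu+q)$. At that value $\Gamma(\theta)=(p+1)(1-p\theta/2)$, and expanding gives
$$2(pu+q)\,\big(T-\beta\Gamma(\theta)\big)=(p-1)(u-v)(pu+2q)-2q(v-q).$$
This gives (4).

### 5.1 Converse

Both $(x_t)$ and $(z_t)$ are causal functions of the source that determine it with delay $T$. Both therefore satisfy (6). For $d\ge0$ define
$$f_1(d)=\tfrac1k\langle I(x_\tau;z_{\le\tau+d}\mid x_{<\tau})\rangle,\qquad f_2(d)=\tfrac1k\langle I(z_\tau;x_{\le\tau+d-T}\mid z_{<\tau})\rangle .$$
These numbers lie in $[0,1]$. They equal $1$ for $d\ge T$, because $z_{\le\tau+T}$ determines $x_\tau$ and $x_{\le\tau}$ determines $z_\tau$.

By non-adaptivity, the relay computes the same $z_{\le t}$ under every burst. So Lemma 4 applies to the first link with $Y_t=z_{\le t}$. The destination knows $s_{\le t-T}$ at time $t$, so Lemma 4 applies to the second link with $Y_t=x_{\le t-T}$. Thus
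$$\sum_{d=L}^{L+b_i-1}f_i(d)\le\theta L\qquad(i=1,2;\ L\ge0).\tag{10}$$

The two links are coupled by the identity
$$f_1(d)+f_2(T-1-d)=1\qquad(0\le d<T).\tag{11}$$
To prove it, let $\phi(d)=\langle H(z_{\le\tau+d}\mid x_{<\tau})\rangle$ for $d\ge-1$. The averaged sequence is bounded because $x_{<\tau}$ determines $z_{<\tau}$. Shift invariance and the chain rule give
$$kf_1(d)=\phi(d)-\phi(d-1)=\langle H(z_{\tau+d}\mid z_{<\tau+d},x_{<\tau})\rangle=k-kf_2(T-1-d).$$

Now take $L=jb_i$ in (10). Since $f_i\le1$,
$$\sum_{d=jb_i}^{(j+1)b_i-1}(1-f_i(d))\ge b_i(1-j\theta)^+ .$$
Sum over $j\ge0$ and $i=1,2$. By (11), the left sides total exactly $T$. Hence $T\ge\beta\Gamma(\theta)$.

Taking $L=0$ in (10) gives $f_1(d)=0$ for $d<b_1$. By (11), $f_2(d)=1$ for $d\ge T-b_1$. Then (10) with $i=2$ and $L=T-b_1$ gives $b_2\le\theta(T-b_1)$. The remaining inequality in (9) is symmetric.

### 5.2 Dividing the delay between the links

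Let $\theta$ be the least solution of (9), which is rational. Let $m=T-u-v$ be the delay left after allowing for both bursts.

**Lemma 8.** There is a random variable $E$ on $\{0,\dots,m\}$ such that, for all integers $L\ge0$,
$$\mathbb E\min\{v,(L-E)^+\}\le\theta L,\qquad\mathbb E\min\{u,(L-m+E)^+\}\le\theta L.\tag{12}$$

*Proof.* If $m=0$, then $\theta=1$ and $E=0$ works. Assume $m>0$, so that $\theta<1$.

**Reductions.** It suffices to find a real-valued $E\in[0,m]$. The functions in (12) are linear in $E$ between consecutive integers, so unbiased random rounding preserves their expectations.

Choose the integer $J\ge1$ for which $\varepsilon=1-J\theta$ lies in $(0,\theta]$. Put
$$g=\Gamma(\theta)-1=J-\theta J(J+1)/2 .$$
Conditions (9) amount to $\theta(m+u)\ge u$ and $(u+v)g\le m$. By minimality, at least one of these is an equality.

Suppose the second is strict. Then $m=u(1-\theta)/\theta$. Since
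$$2\theta g=1-\theta+\varepsilon(\theta-\varepsilon)\ge1-\theta,$$
we have $2ug\ge m$. Keeping $m,u,\theta$ fixed, we can therefore increase $v$ to a real number at most $u$ for which $(u+v)g=m$. This only strengthens (12). So we may assume
$$0<v\le u,\qquad\theta(m+u)\ge u,\qquad(u+v)g=m .$$

**Parameters.** Put $\delta=u-v$. For $-1\le j<J$ define
$$y_j=m-(J-1-j)u,\qquad\ell_j=y_j-jv,\qquad a_j=\sum_{i=0}^j(\theta\ell_i-u\varepsilon).$$
Then $\ell_j=\ell_0+j\delta$ and $v-\ell_{j-1}=u-\ell_j$. Also
$$\theta\ell_0-u\varepsilon=\theta(m+u)-u\ge0 .$$
Hence $\ell_0>0$ and $0=a_{-1}\le a_0\le\dots\le a_{J-1}$. Summing the arithmetic progression gives
$$a_{J-1}-\varepsilon(v-\ell_{J-1})=m-(u+v)g=0.\tag{13}$$
It follows that $0<\ell_0\le\dots\le\ell_{J-1}\le v$. In particular $y_{-1}\le0$, and $jv<y_j\le(j+1)v$ for $j\ge0$.

For $0\le j<J$ put
$$\xi_j=a_j/\ell_j,\qquad\zeta_j=a_j/(v-\ell_j),$$
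and put $\zeta_{-1}=0$. If $\ell_j=v$, then $a_j=0$ by (13), and we set $\zeta_j=\varepsilon$. We claim that
$$0=\zeta_{-1}\le\zeta_0\le\dots\le\zeta_{J-1}=\varepsilon,\qquad0\le\xi_0\le\dots\le\xi_{J-1}\le\theta-\varepsilon.\tag{14}$$

The first chain follows from (13) and the monotonicity of $a_j$ and $\ell_j$.

For the second chain, let $j\ge1$. We have $a_j-a_{j-1}\ge j\theta\delta$ and $a_{j-1}\le j\theta\ell_{j-1}$. Thus $(a_j-a_{j-1})\ell_{j-1}\ge\delta a_{j-1}$, which says $\xi_j\ge\xi_{j-1}$. Finally, $a_{J-2}=\zeta_{J-2}(u-\ell_{J-1})\le\varepsilon(u-\ell_{J-1})$, so
$$a_{J-1}=a_{J-2}+\theta\ell_{J-1}-u\varepsilon\le(\theta-\varepsilon)\ell_{J-1}.$$
This proves (14).

**The distribution.** Let $F=0$ on $(-\infty,0)$ and $F=1$ on $[Jv,\infty)$. For $0\le j<J$ let
$$F(y)=\begin{cases}(j+1)\theta-\xi_j,&jv\le y<y_j,\\(j+1)\theta+\zeta_j,&y_j\le y<(j+1)v.\end{cases}$$
The successive increments $\theta-\xi_j-\zeta_{j-1}$ and $\xi_j+\zeta_j$ are nonnegative by (14). Also $F=1$ from $y_{J-1}=m$ onward. So $F$ is the distribution function of some $E\in[0,m]$.

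For $0\le j<J$, the definitions give
$$\int_{jv}^{(j+1)v}F=(j+1)\theta v,\qquad\int_{y_{j-1}}^{y_j}F=uj\theta+a_{j-1}+\theta\ell_j-a_j=u(j\theta+\varepsilon).\tag{15}$$

**Verification.** Define
$$V(L)=\int_{L-v}^LF-\theta L,\qquad U(y)=\int_y^{y+u}(1-F)-\theta(m-y).$$
The two inequalities in (12) say $V(L)\le0$ and $U(m-L)\le0$. By (15), $V(jv)=0$ for $0\le j\le J$, and $U(y_j)=0$ for $-1\le j<J$.

We use one elementary fact. Suppose a continuous function vanishes at both ends of an interval and consists of three linear pieces, possibly of length zero. If the first slope is nonpositive and the last is nonnegative, the function is nonpositive on the interval.

For $V$, we have $V'(L)=F(L)-F(L-v)-\theta$.

- On $[0,v]$, $V$ is convex and vanishes at both ends.
- On $[jv,(j+1)v]$ with $1\le j<J$, the breakpoints are at distances $\ell_{j-1}\le\ell_j$ from the left end. The first slope is $\xi_{j-1}-\xi_j\le0$, and the last is $\zeta_j-\zeta_{j-1}\ge0$.
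- For $L\ge Jv$, we have $V'\le\varepsilon+\xi_{J-1}-\theta\le0$.

Hence $V\le0$ on $[0,\infty)$.

For $U$, we have $U'(y)=\theta+F(y)-F(y+u)$.

- On $[y_{J-2},m]$, $U$ is convex and vanishes at both ends.
- On $[y_{j-1},y_j]$ with $0\le j\le J-2$, the breakpoints are at distances $u-\ell_{j+1}\le u-\ell_j$ from the left end. The first slope is $\zeta_{j-1}-\zeta_j\le0$, and the last is $\xi_{j+1}-\xi_j\ge0$.
- For $y<y_{-1}$, we have $F(y+u)\le\theta$, so $U'\ge0$.

Hence $U\le0$ on $(-\infty,m]$. ∎

### 5.3 The relay code

Conditions (12) reduce to finitely many rational linear inequalities on the law of $E$, so we may take that law to be rational. Choose $k$ so that $r=\theta k$ and all the numbers $k\Pr(E=e)$ are integers. Label the $k$ source coordinates by numbers $e_j$ with these frequencies.

Give coordinate $j$ delay $v+e_j$ on the link with burst length $v$, and delay $u+m-e_j$ on the other link. By (12), both assignments satisfy (8). Lemmas 6 and 7 give a code with $k+r$ channel symbols per slot for each link.

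Let $D_j$ be the delay of coordinate $j$ on the first link. At time $t$, the relay feeds $s_{t-D_j}[j]$ into the second code as message symbol $j$, using $0$ if $t<D_j$. It knows this symbol under every admissible erasure pattern, so the relay is non-adaptive. The two delays of each coordinate sum to $u+v+m=T$. The rate is $1/(1+\theta)$, which proves Theorem 1. ∎

## 6. Proof of Theorem 3

Write $\bar h_t(y)=\sum_{b\ge y}h_t(b)$ and $\bar c_t(y)=\sum_{b\ge y}c_t(b)$. By (M1) and (M2), every feasible point has $\bar c_t(y)=\theta$ for $y\le0$.

### 6.1 Part (a)

**Converse.** Given a code, define for $0\le b\le t$
$$\psi(b,t)=\tfrac1k\langle H(x_{\tau+b}\mid x_{<\tau},x_{[\tau+b+1,\tau+t]})\rangle .$$
Put $\psi(b,t)=0$ if $b<0$, and $\psi(b,t)=n/k$ if $b\ge0$ and $b>t$. For $t\ge0$ set
$$h_t(b)=\psi(b,t)-\psi(b-1,t-1),\qquad c_t(b)=\psi(b,t-1)-\psi(b,t).$$
Both vanish unless $0\le b\le t$. Constraint (M2) holds because both sides equal $\psi(b,t-1)-\psi(b-1,t-1)$.

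We have $c_t(b)\ge0$, since conditioning reduces entropy and each packet has entropy at most $n$. By (6), $c_0(0)=n/k-1$. For $0\le b\le t$, shift invariance gives
$$h_t(b)=\tfrac1k\langle I(x_\tau;x_{\tau+b}\mid x_{<\tau},x_{[\tau+b+1,\tau+t]})\rangle\ge0 .$$
By the chain rule, for $y\ge0$,
$$\bar h_t(y)=\tfrac1k\langle I(x_\tau;x_{[\tau+y,\tau+t]}\mid x_{<\tau})\rangle .$$
This equals $1$ at $y=0$ and is nondecreasing in $t$, which gives (M1) and (M3).

Receiver $i$ recovers $s_{\le\tau}$, and hence $x_\tau$, from $x_{<\tau}$ and $x_{[\tau+B_i,\tau+T_i]}$. So $\bar h_{T_i}(B_i)=1$, which is (M4).

**Achievability.** Take a rational optimal solution and a common denominator $k$. We construct a play with $k$ holders and $\theta k$ chargers in which, after round $t$, exactly $kh_t(b)$ holders and $kc_t(b)$ chargers have level $b$.

In round $t$, after step 1, select $k(h_t(b)-h_{t-1}(b))^+$ chargers of each level $b$. There are enough by (M2). Also select $k(h_{t-1}(b)-h_t(b))^+$ holders of each level $b$.

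The two selections have equal size by (M1). Pair them in decreasing order of level. By (M3), each charger is at least as high as its partner. Swapping these pairs gives the required counts, by (M2). Constraint (M4) and Lemma 6(a) show that the resulting code serves every receiver. ∎

### 6.2 Converses for (b) and (c)

Take any feasible point. Summing (M2) over $b\ge y$ gives
$$\bar h_t(y)+\bar c_t(y)=\bar h_{t-1}(y)+\bar c_{t-1}(y-1).$$
If $t>T_j$ and $y\le B_j$, both $\bar h$ terms equal $1$. Therefore
$$\bar c_t(y)=\bar c_{t-1}(y-1)\qquad(t>T_j,\ y\le B_j).\tag{16}$$
Put $Q_t(y)=\sum_{y'>y}(\bar h_t(y')+\bar c_t(y'))$. Summing once more gives
$$Q_t(y)-Q_{t-1}(y)=\bar c_{t-1}(y),\qquad\text{so}\qquad Q_t(0)=\theta t.\tag{17}$$

**(b)** Let $\Delta=T_2-T_1\le B_1$ and $\rho=\bar c_{T_2}(B_1)$. By (16), $\bar c_t(B_1)$ is nondecreasing for $t\ge T_1$. So $\bar c_t(T_1)\le\bar c_t(B_1)\le\rho$ for $T_1\le t\le T_2$. Since $Q_{T_1}(T_1)=0$, (M4) and (17) give
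$$B_2-T_1\le Q_{T_2}(T_1)\le\rho\Delta .$$

By (16), $\bar c_{T_2}(y)=\bar c_{T_1}(y-\Delta)=\theta$ for $y\le\Delta$. Also $\bar c_{T_2}(y)\ge\rho$ for $y\le B_1$. Hence
$$\theta T_2=Q_{T_2}(0)\ge B_2+\theta\Delta+\rho(B_1-\Delta).$$
Eliminating $\rho$ gives $\theta T_1\ge T_1+B_1(B_2-T_1)/\Delta$, which is the required bound.

**(c)** Fix $i$ and $1\le y\le T_i-M_i$. Consider the pairs $(t',y')=(T_i-l,y-l)$ for $0\le l<y$. For each pair, choose $j\le i$ with $T_{j-1}<t'\le T_j$. Then $y'\le t'-M_i\le B_{j-1}$, so (16) applies to it.

Consequently $\bar c_{T_i}(y)=\bar c_{T_i-y}(0)=\theta$. By (17), $\theta T_i\ge B_i+\theta(T_i-M_i)$. Thus $\theta\ge B_i/M_i$.

### 6.3 Codes for (b) and (c)

We use one sequence of moves, called a *lift*. Start with $a$ chargers and $a'-a\ge0$ holders at level $y$, and $a$ further holders at a level $y'\le y$. Suppose $D\ge1$ and $aD/a'$ is an integer. Then $D$ rounds can bring all $a'$ holders to level $y+aD/a'$ and the chargers to level $y'$.

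To do this, set the last $a$ holders aside. In each round, swap so that the chargers carry the lowest $a$ of the other $a'$ levels. These levels always differ by at most one, and their sum grows by $a$ per round. After step 1 of round $D$ they all equal $y+aD/a'$. In that round, swap the chargers with the holders set aside.

**(b)** Put
$$k=T_1\Delta,\qquad k'=T_1(B_2-T_1),\qquad k''=B_1(B_2-T_1).$$
Then $k''\le k'\le k$. Use $k$ holders and $k+k''$ chargers.

In the first $T_1$ rounds, use $k''$ chargers to lift $k'$ holders to level $B_1$. The other $k$ chargers reach level $T_1$. In round $T_1$, swap $k-k'$ of them with the remaining holders. All holders now have level at least $B_1$.

There remain $k'$ chargers at level $T_1$. A lift of $\Delta$ rounds with these chargers brings all $k$ holders to level $T_1+k'\Delta/k=B_2$ in round $T_2$. By Lemma 6(a), the rate $k/(2k+k'')$ is attained. This matches the converse.

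**(c)** Let $\theta=\max_iB_i/M_i\le1$. Use $k$ holders and $\theta k$ chargers, with $\theta k$ an integer. Assume first that every $B_i/\theta$ is an integer.

Divide the receivers into maximal runs on which $M_i$ is constant. For a run $j,\dots,i$ we have $M_i=T_j-B_{j-1}$, so
$$B_{j-1}+B_i/\theta\le T_j .$$

Suppose all levels equal $B_{j-1}$ after round $B_{j-1}(1+1/\theta)$. This holds for the first run. A lift of $(B_i-B_{j-1})/\theta$ rounds brings all holders to level $B_i$ by round $T_j$, which serves the whole run. After another $B_i-B_{j-1}$ rounds without swaps, all levels equal $B_i$. This is round $B_i(1+1/\theta)$, so the induction continues.

In general, multiply all $B_i$ and $T_i$ by an integer $\lambda$ that makes every $\lambda B_i/\theta$ integral. This leaves $\theta$ unchanged. Construct the code for the scaled parameters, and group each $\lambda$ consecutive packets into one, as in [10]. The result has the same rate and serves the original receivers. ∎

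## 7. What remains open

Theorem 1 concerns non-adaptive relays. It does not determine the capacity when the relay's output may depend on the erasures it observes. For multicast to three or more receivers at rates below $1/2$, Theorem 3 gives the exact capacity as a linear program with $O(T_K^2)$ variables, but we do not have a closed form.
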